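\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=2pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\subpoly}{subpoly}
\newcommand{\bits}{\{0,1\}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\true}{\mathsf{True}}

\title{Hidden Mechanisms from Squares:\\An Elementary Proof of Commitment Without Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

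\begin{document}
\maketitle

\begin{abstract}
Canetti, Fiat, and Gonczarowski showed that a designer can commit to an arbitrary mechanism, certify its incentive properties, and run it, with no mediator and without revealing it. Their proof builds on universally composable commitments and zero-knowledge proofs. We prove their theorem directly from the quadratic residuosity assumption, quoting no cryptographic theorem. The designer encrypts bits as squares and nonsquares, and players check equations of a single form. The resulting commitment binds even a designer with unlimited computing power.
\end{abstract}

\tableofcontents
\bigskip

{\raggedleft\small
\emph{``Three may keep a secret, if two of them are dead.''}

\footnotesize ---Benjamin Franklin, Poor Richard's Almanack

}

\section{Introduction}

A seller who publishes her mechanism lets buyers check its incentives and hold her to its rules. She also lets them read whatever those rules say about her costs or her inventory. \citet*{CFG}, henceforth CFG, show that she can have the first effect without the second. In their protocols the designer sends one message before types are reported and one message afterwards. The first convinces the players that an individually rational (IR) and dominant-strategy incentive compatible (DSIC) mechanism has been fixed. The second convinces them that this mechanism produced the announced outcome. Neither tells a computationally bounded player anything else about it.

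CFG prove their general existence theorem in two layers. They first obtain a ``commit-then-prove'' scheme that emulates an ideal trusted party, by combining published constructions of universally composable commitments and non-interactive zero-knowledge proofs. They then derive their desiderata by reductions to that emulation guarantee. A reader who wants to see why the theorem is true must study both layers and the constructions beneath them.

In this paper we give a proof that needs neither layer. The designer's claims are written as Boolean formulas, and each literal is labeled by a number that is a nonsquare modulo her public modulus exactly when the literal is true. The proof then rests on one observation: \textbf{a clause is satisfied exactly when its three labels, together with the squares, generate all residues of Jacobi symbol $1$.} To certify a clause with labels $g_1,g_2,g_3$, the designer takes such residues $y$ from the public random bits and writes each as
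\[
y\equiv g_1^{e_1}g_2^{e_2}g_3^{e_3}\,u^2,\qquad e_1,e_2,e_3\in\bits .
\]
Each of CFG's four desiderata corresponds to a simple property of this equation:
\begin{enumerate}
\item \emph{Implementing:} if the clause is satisfied, every $y$ has exactly eight solutions.
\item \emph{Committing:} if it is not, half of all $y$ have none.
\item \emph{Hiding:} anyone can choose a solution first and compute $y$ from it, so solved equations add nothing to the labels.
\item \emph{Computationally unobtrusive:} an equation involves only three labels, however large the mechanism is.
\end{enumerate}

Beyond textbook modular arithmetic, we quote three results: the Cook--Levin reduction in its quasilinear form, polynomial-time primality testing, and the density of primes congruent to $3$ modulo $4$. None concerns secrecy or commitment. The hardness assumption is invoked once, in Lemma~\ref{lem:gm}.

Section~\ref{sec:example} illustrates the idea. Sections~\ref{sec:prelims} and~\ref{sec:framework} collect preliminaries and recall CFG's framework, Section~\ref{sec:theorem} states the theorem, and Section~\ref{sec:discussion} concludes. The whole proof is in Appendices~\ref{app:tools} and~\ref{app:proof}. Appendix~\ref{app:other}, which the proof does not use, treats other hardness assumptions.

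\subsection{Related Literature}

The model, the theorem, and the plan of committing to a description and then proving two claims about it are due to CFG. Their proof, the only earlier one known to us, draws on \citet{CF01}, \citet{CLOS02}, and \citet{GOS12}. CFG also give elementary protocols based on discrete logarithms. These require extra messages from the players, or else a random oracle, and so do not yield the theorem. One can shorten CFG's argument by quoting an ordinary non-interactive zero-knowledge proof system in place of a composable one, as Appendix~\ref{app:other} does, but that leaves the main work inside the citation.

Our cryptographic ideas are classical. The encryption, and Lemma~\ref{lem:gm}, are due to \citet{GM84}. The closest construction is the non-interactive zero-knowledge proof for satisfiability of \citet*{BDMP91}, in the model of \citet*{BFM88}. From it we take the labeling of literals by quadratic character, the use of public random residues as challenges, the union bound over moduli, and the simulation that chooses answers before challenges. Non-interactive proofs that one of several numbers is a nonsquare were given by \citet*{DDP94}, and the equation above should be regarded as a form of their test. See also \citet{DDP97} and \citet*{BDP00} for more economical proofs from the same assumption.

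We claim no new primitive. Our contribution is to show that a stripped-down version of these ideas already meets CFG's definitions in full. These require that verification never fail for an honest designer, that one commitment serve two claims, and that each step take quasilinear time. Two small devices keep the argument short. The usual separate proof that the public key is well formed becomes one more clause and a test for prime powers. And because the simulation is local, the key length need not depend on the size of the mechanism.

\section{An Illustrative Example}\label{sec:example}

Modulo $21$, the residues of Jacobi symbol $1$ form a group of six elements: the squares $1,4,16$ and the nonsquares $5,17,20$. A product of two of these nonsquares is a square. For a large modulus with secret factors, telling the two kinds apart is believed to be infeasible.

A seller commits to a three-bit price $s_1s_2s_3$ by publishing a random square for each $0$ and a random nonsquare for each $1$. For the price $2$, that is $010$, she might publish $(C_1,C_2,C_3)=(4,17,16)$. Suppose the buyer bids $1$. To justify refusing to trade, the seller must show that $s_1\vee s_2$ holds. Nature has drawn random group elements $y$, and the seller writes each as $C_1^{e_1}C_2^{e_2}u^2$, choosing uniformly among the ways to do so. For example, $5\equiv4^1\cdot17^1\cdot1^2$.

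Had the price been $0$ or $1$, both $C_1$ and $C_2$ would be squares, and the seller would be stuck at the first nonsquare $y$. For any higher price, every $y$ has the same number of answers. Her answer $(e_1,e_2,u)$ to a uniform $y$ is then itself uniform, and the buyer could have generated the exchange alone.

The general proof adds two things. Arbitrary claims must be turned into clauses, and the argument must survive a dishonestly chosen modulus.

\section{Preliminaries}\label{sec:prelims}

\subsection{Mechanisms, Descriptions, and Proofs}\label{sec:languages}

\paragraph{Mechanisms} We use CFG's setting. There are finite sets $T$ of type profiles and $X$ of outcomes. A mechanism is a function $M:T\times\bits^{n_r}\to X$, whose second argument consists of uniformly random \emph{run bits}. It is IR if truthful play gives every player nonnegative expected utility, and DSIC if no player ever gains in expectation by misreporting. Mechanisms are described by bit strings, which a fixed interpreter executes. A description $A$ is \emph{$(n_r,R)$-runnable} if it always yields an outcome using at most $n_r$ run bits and $R$ steps. It then defines a mechanism $M_A$. Claims about descriptions are proved in a fixed sound formal language.

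\paragraph{The traditional checks} Let descriptions have length at most $L_a\le R$ and proofs length at most $L_p$. When the mechanism is public, a player performs two checks:
\begin{itemize}
\item the \emph{commitment check}, that $P$ proves $A$ to be an $(n_r,R)$-runnable description of an IR and DSIC mechanism;
\item the \emph{run check}, that $A$ yields outcome $x$ on $(t,\rho_r)$ within $R$ steps.
\end{itemize}
As in CFG (Section 4.2), these take time $O(L_a+L_p)$ and $O(R)$, respectively, including the time to read what they need of their arguments.

\paragraph{Computation} CFG leave the machine model abstract, and we make the customary choices. Honest programs are multitape Turing machines with fair coins and one tape per argument. An adversary of running time $B$ is a randomized Boolean circuit of size at most $B$, counting the inputs it reads.\footnote{Replacing $B$ by a fixed polynomial in $B$ covers time-$B$ programs, with advice, on a universal Turing machine. This replacement does not affect the theorem.} Its \emph{advantage} between two distributions is the absolute difference of its acceptance probabilities. We write $\tO(\tau)$ for $\tau\polylog\tau$. A \emph{formula} is a conjunction of \emph{clauses}, each a disjunction of three literals, not necessarily distinct.

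\begin{fact}[Quasilinear Cook--Levin reduction; \citealp{Schnorr78,PF79,Cook88}]\label{fact:cl}
Fix a deterministic program $V$. Given public arguments $\xi$, a time bound $\tau$, and lengths $\ell,\ell'\le\tau$, one can compute in time $\tO(\tau)$ a formula $F(a,v)$ with the following property. For every $a\in\bits^\ell$, the formula $F(a,\cdot)$ is satisfiable if and only if $V(\xi,a,b)$ accepts within $\tau$ steps for some $b\in\bits^{\ell'}$. From such $a$ and $b$, a satisfying $v$ can be computed in time $\tO(\tau)$.
\end{fact}

Here $v$ lists the wire values of a circuit that simulates $V$. See \citet*{JMV} for an account that also covers random-access machines. By padding, we take the numbers of variables and of clauses to be independent of $\xi$ and at least $\tau$.

\subsection{Squares and Nonsquares}\label{sec:squares}

For an odd prime $p$, the Legendre symbol $(\frac yp)$ is $0$ if $p$ divides $y$, is $1$ if $y$ is a nonzero square modulo $p$, and is $-1$ otherwise. For odd $N$, the Jacobi symbol $(\frac yN)$ is the product of the Legendre symbols over the prime factors of $N$, with multiplicity. Both are multiplicative in $y$, and the Jacobi symbol is computable in polynomial time without factoring $N$. Let $J_N$ be the group of residues of Jacobi symbol $1$, and $Q_N\subseteq J_N$ the group of squares of units.

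A \emph{Blum integer} is a product $N=pq$ of distinct primes $p\equiv q\equiv3\pmod4$. Modulo such a prime $p$, the number $-1$ is a nonsquare, and the roots of a nonzero square $y$ are $\pm y^{(p+1)/4}$, exactly one of which is a square. The Chinese remainder theorem therefore gives, for a Blum integer $N$:
\begin{itemize}
\item $Q_N$ has index $2$ in $J_N$, and the other coset is $-Q_N$;
\item each element of $Q_N$ has exactly two square roots in $J_N$, computable in polynomial time from $p$ and $q$.
\end{itemize}
We also use that primality is decidable in deterministic polynomial time \citep*{AKS04}, and that an $\Omega(1/j)$ fraction of $j$-bit integers are primes congruent to $3$ modulo $4$ (the prime number theorem for arithmetic progressions).

Our only hardness assumption is the standard one of \citet{GM84}, for Blum integers.

\begin{assumption}[Quadratic Residuosity]\label{ass:qr}
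Let $N$ be the product of two distinct uniformly random $\lfloor k/2\rfloor$-bit primes congruent to $3$ modulo $4$. For every constant $d$ and all large $k$, no circuit of size $k^d$ has advantage above $k^{-d}$ between $(N,z)$ with $z$ uniform in $Q_N$ and $(N,z)$ with $z$ uniform in $J_N\setminus Q_N$.
\end{assumption}

\section{The Framework for Mechanism Hiding}\label{sec:framework}

This section restates the definitions of CFG (Section 4).

\subsection{Commit-and-Run Protocols}

A \emph{specification} is a tuple $\sigma=(L_a,n_r,R,L_p,B,\varepsilon)$ with $R\ge L_a$, where $B$ bounds an adversary's running time and $\varepsilon\in(0,1)$ bounds its success. Call a description \emph{proper} if it has length at most $L_a$, is $(n_r,R)$-runnable, and describes an IR and DSIC mechanism. Let $\Sigma$ be the set of specifications that have a proper description. Call $(A,P)$ a \emph{proper pair} if $|A|\le L_a$, $|P|\le L_p$, and the commitment check accepts. In that case $A$ is proper.

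The \emph{grammar rules} of a protocol are lengths $n_c,L_c,n_r,L_r$ and two predicates $\psi_c,\psi_r$. Play proceeds as follows, with all draws and messages public.
\begin{enumerate}[start=0]
\item Nature draws $\rho_c\in\bits^{n_c}$ uniformly.
\item The designer sends $D_c\in\bits^{L_c}$. Players verify $\psi_c(\rho_c,D_c)$.
\item Players report $t\in T$.
\item Nature draws $\rho_r\in\bits^{n_r}$ uniformly.
\item The designer sends $x\in X$ and $D_r\in\bits^{L_r}$. Players verify $\psi_r(\rho_c,D_c,t,\rho_r,(x,D_r))$.
\end{enumerate}
A designer \emph{strategy} is a pair of randomized maps. The first, $S_c$, takes $\rho_c$ to $D_c$ and a private state $s$. The second, $S_r$, takes $(\rho_c,(D_c,s),t,\rho_r)$ to $(x,D_r)$. A \emph{playbook} recommends a strategy $\bigl(\hat S_c(A,P,\cdot),\hat S_r(A,\cdot)\bigr)$ for each proper pair. A \emph{protocol} consists of grammar rules and a playbook. A \emph{catalog} contains one protocol for each $\sigma\in\Sigma$, with $n_r$ as in $\sigma$.

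\subsection{Desiderata}

A catalog has one of the next three properties if each of its protocols has it for its own specification.

\begin{definition}[Implementing]
For every proper pair $(A,P)$ and all $t,\rho_r$, if the designer follows the playbook, then with probability $1$ both verifications pass and $x=M_A(t,\rho_r)$.
\end{definition}

\begin{definition}[Committing]
For every strategy $(S_c,S_r)$ of running time at most $B$ there exist, for each $\rho_c$, a distribution $\alpha(\rho_c)$ over proper descriptions and a coupling $\Xi(\rho_c)$ of $S_c(\rho_c)$ with $\alpha(\rho_c)$, such that for all $t,\rho_r$,
\[
\Pr\bigl[\text{both verifications pass and }x\ne M_A(t,\rho_r)\bigr]\le\varepsilon .
\]
Here $\rho_c$ is uniform, $((D_c,s),A)\sim\Xi(\rho_c)$, and $(x,D_r)\sim S_r(\rho_c,(D_c,s),t,\rho_r)$.
\end{definition}

\begin{definition}[Hiding]\label{def:hiding}
For any proper pairs $(A_1,P_1)$ and $(A_2,P_2)$, a distinguisher of running time at most $B$ has advantage at most $\varepsilon$ between the two corresponding plays of the playbook, with $\rho_c$ uniform, in each of two cases:
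\begin{enumerate}
\item it sees $(\rho_c,D_c)$;
\item it sees $(\rho_c,D_c,t,\rho_r,x,D_r)$, for any fixed $t,\rho_r$ with $M_{A_1}(t,\rho_r)=M_{A_2}(t,\rho_r)$.
\end{enumerate}
\end{definition}

\begin{definition}[Computationally Unobtrusive]
A catalog is computationally unobtrusive if $\hat S_c$ and $\psi_c$ run in time $\tO(L_a+L_p)\cdot\subpoly(B,1/\varepsilon)$, and $\hat S_r$ and $\psi_r$ run in time $\tO(R)\cdot\subpoly(B,1/\varepsilon)$. Here $\subpoly$ grows more slowly than every positive power of its arguments, and the implicit functions are independent of $\sigma$.
\end{definition}

\section{General Existence Theorem}\label{sec:theorem}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:qr}, some catalog of commit-and-run protocols is implementing, committing, hiding, and computationally unobtrusive. Moreover, its committing guarantee holds for all designer strategies, regardless of running time.
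\end{theorem}

The first sentence is Theorem~5.1 of CFG. That theorem is stated under unspecified standard hardness assumptions, and we take quadratic residuosity. As in CFG, the reduction is explicit: a distinguisher that violates hiding is turned into a circuit that tells squares from nonsquares.

Appendix~\ref{app:tools} shows how to encrypt an assignment and certify that it satisfies a formula. Appendix~\ref{app:proof} applies this to the two traditional checks, with the same encrypted description in both.

\section{Discussion}\label{sec:discussion}

Two features of CFG's definitions make a short proof possible. Committing asks only that the first message determine a mechanism, and not that anyone be able to compute it. We may therefore define the mechanism by factoring the designer's modulus. Hiding compares two honest plays with the same reports and outcome, and so reduces to comparing two encrypted strings.

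The simplicity has costs, although none affects the theorem. Our public string $\rho_c$ has length quasilinear in $L_a+L_p+R$, whereas CFG's depends only on $B$ and $\varepsilon$. We do not claim the composability or efficient extraction that their tools also provide. Finally, quadratic residuosity is not among the four example assumptions that CFG list, and, like RSA, it would not survive quantum computers. For readers who prefer one of those four, Appendix~\ref{app:other} shows that the argument of Appendix~\ref{app:proof} also runs on generic primitives.

\appendix

\section{Certifying an Encrypted Assignment}\label{app:tools}

Fix a key length $k\ge8$.

\paragraph{Encryption} To choose a key, draw $k^3$ random $\lfloor k/2\rfloor$-bit integers, and let $p,q$ be the first two distinct primes congruent to $3$ modulo $4$ among them. If there are no two, which has probability $2^{-\Omega(k)}$, take $(p,q)=(3,7)$. Thus $N=pq$ is \emph{always} a Blum integer below $2^k$. To draw a \emph{random unit}, reduce a random $2k$-bit integer modulo $N$, and replace the result by $1$ if it is not a unit. An \emph{encryption} of $w\in\bits^\ell$ is the tuple $(N,z,\bC)$, where $\bC=(C_1,\dots,C_\ell)$ and
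\[
z=-u_0^2\bmod N,\qquad C_i=z^{w_i}u_i^2\bmod N
\]
for independent random units $u_0,\dots,u_\ell$.

\begin{lemma}[Secrecy; \citealp{GM84}]\label{lem:gm}
Under Assumption~\ref{ass:qr}, for every constant $d$ and all large $k$, no circuit of size $k^d$ has advantage above $k^{-d}$ between the encryptions of two strings of equal length, whatever that length is.
\end{lemma}

\begin{proof}
The circuit reads at most $k^d$ of the $C_i$, so we may assume $\ell\le k^d$. At a total cost of $2^{-\Omega(k)}$ in advantage, we may then treat the primes and the units as exactly uniform. The $C_i$ are sampled from $N,z,w$ by a circuit of size $\poly(k)$. By the assumption, replacing $z$ with a uniform element of $Q_N$ therefore changes the acceptance probability by at most $k^{-d-1}$. After the replacement, the $C_i$ are independent uniform elements of $Q_N$, whatever $w$ is. The advantage is thus at most $2k^{-d-1}+2^{-\Omega(k)}\le k^{-d}$.
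\end{proof}

\paragraph{Certificates} From now on, every formula includes the extra clause $\true\vee\true\vee\true$. Let $F$ be a formula with $m$ clauses in variables $w_1,\dots,w_\ell$, and let $(N,z,\bC)$ be any tuple of integers in $[0,2^k)$, honestly generated or not. Call $N$ \emph{admissible} if it is odd, below $2^k$, and has at least two distinct prime factors. This can be decided in time $\poly(k)$, by testing the exact integer roots of $N$ for primality.

Give the literals $w_i$, $\neg w_i$, and $\true$ the \emph{labels} $C_i$, $zC_i$, and $z$, respectively. For a clause $K$ with labels $g_1,g_2,g_3$, and for $e\in\bits^3$, put
\[
f_K(e,u)=g_1^{e_1}g_2^{e_2}g_3^{e_3}\,u^2\bmod N .
\]
A \emph{challenge string} lists, for each of the $m$ clause positions, $h=8k(2k+\lceil\log_2m\rceil)$ integers in $[0,2^k)$, called \emph{challenges}. A challenge $y$ is \emph{live} for $N$ if
\[
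y<N\lfloor 2^k/N\rfloor\qquad\text{and}\qquad y\bmod N\in J_N .
\]
The first condition serves only to make $y\bmod N$ exactly uniform.

\begin{definition}[Certificate]
A \emph{certificate} gives a $(3+k)$-bit \emph{answer} $(e,u)$ to each challenge. It is \emph{valid} if $N$ is admissible and, for every clause $K$, the answer to every live challenge $y$ of $K$ satisfies
\begin{equation}\label{eq:test}
f_K(e,u)=y\bmod N .
\end{equation}
The \emph{honest} certificate answers each live challenge with an independent uniform solution of \eqref{eq:test} in $\bits^3\times J_N$, and each other challenge with zeros.
\end{definition}

\begin{lemma}[Eight solutions]\label{lem:eight}
Let $(N,z,\bC)$ be an encryption of an assignment that satisfies $K$. Then every $y\in J_N$ has exactly eight preimages under $f_K:\bits^3\times J_N\to J_N$. They can be listed in time $\poly(k)$ given $p$ and $q$.
\end{lemma}

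\begin{proof}
All labels lie in $J_N$, and a label lies outside $Q_N$ exactly when its literal is true. As $Q_N$ has index $2$ in $J_N$, flipping the exponent of a true literal flips whether $yg_1^{-e_1}g_2^{-e_2}g_3^{-e_3}$ lies in $Q_N$. So it lies in $Q_N$ for exactly four values of $e$. For each of them it has exactly two square roots $u\in J_N$, computable from $p$ and $q$.
\end{proof}

Hence, for an encryption of a satisfying assignment, the honest certificate always exists and is valid, and three coin tosses select each answer.

\begin{lemma}[Simulation]\label{lem:sim}
Fix an encryption of an assignment that satisfies $K$. A uniform challenge for $K$ and its honest answer can be jointly sampled, exactly and in time $\poly(k)$, from $N$ and the three labels of $K$ alone.
\end{lemma}

\begin{proof}
Draw $y'$ uniformly from $[0,2^k)$. If it is not live, output it with the zero answer. Otherwise write $y'=jN+u$ with $0\le u<N$, draw $e\in\bits^3$ uniformly, and output the challenge $jN+f_K(e,u)$ with the answer $(e,u)$.

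Conditional on $y'$ being live, $j$ is uniform in $[0,\lfloor2^k/N\rfloor)$, and $(e,u)$ is independent of $j$ and uniform in $\bits^3\times J_N$. By Lemma~\ref{lem:eight}, $f_K(e,u)$ is then uniform in $J_N$, and $(e,u)$ is a uniform preimage of it. So the output is a uniform live challenge with its honest answer.
\end{proof}

\paragraph{Decoding} A dishonest designer may use any admissible $N$, so we need a way to read bits under any such modulus. Take two primes dividing $N$. By the Chinese remainder theorem, there is a unit $u$ that is a nonsquare modulo the first and a square modulo every other prime factor of $N$, and a unit $u'$ that is likewise for the second. One of $u,u',uu'$ has Jacobi symbol $1$. Hence, for some prime $p$ dividing $N$, the Legendre symbol $(\frac\cdot p)$ takes the value $-1$ somewhere on $J_N$, and therefore on exactly half of $J_N$. Let $\chi_N$ be this symbol for the least such $p$. The \emph{decoding} of $\bC$ is the assignment in which $w_i=1$ if $\chi_N(C_i)=-1$, and $w_i=0$ otherwise.

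\begin{lemma}[Soundness]\label{lem:sound}
For each $m$, all but a $2^{-k}$ fraction of challenge strings have the following property. For every formula $F$ with $m$ clauses and every $(N,z,\bC)$, if a valid certificate exists, then the decoding of $\bC$ satisfies $F$.
\end{lemma}

\begin{proof}
Fix an admissible $N$. It has fewer than $k$ distinct prime factors, of which the $i$th smallest is at least $i+1$. So the fraction of residues that are units is at least $\prod_{i=1}^{k-1}\frac i{i+1}=\frac1k$. At least half of the units lie in $J_N$, and half of those have $\chi_N=-1$. A uniform challenge is below $N\lfloor2^k/N\rfloor$ with probability at least $\frac12$, and is then uniform modulo $N$. It is therefore live with $\chi_N=-1$ with probability at least $\frac1{8k}$. By a union bound, except with probability
\[
2^k\cdot m\cdot\Bigl(1-\frac1{8k}\Bigr)^h\le2^k\cdot m\cdot2^{-2k-\log_2m}=2^{-k},
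\]
every clause position has, for every admissible $N$, a live challenge $y$ with $\chi_N(y)=-1$.

Take such a challenge string and a valid certificate. For each clause, apply $\chi_N$ to \eqref{eq:test} at such a $y$. Since $\chi_N(u^2)\ne-1$, some label of the clause has $\chi_N=-1$. For the extra clause, this says that $\chi_N(z)=-1$. In any other clause, either that label is some $C_i$, and $w_i$ decodes to $1$, or it is some $zC_i$, so that $\chi_N(C_i)=1$ and $w_i$ decodes to $0$. In both cases the decoding makes the literal true.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Fix $\sigma=(L_a,n_r,R,L_p,B,\varepsilon)\in\Sigma$.

\paragraph{Choosing the key length} Let $\gamma$ be the absolute constant fixed under ``Hiding'' below. Let $k$ be the least integer $k\ge8+\log_2(1/\varepsilon)$ such that
\begin{equation}\label{eq:key}
\begin{array}{c}
\text{no circuit of size $Bk^\gamma$ has advantage above $\varepsilon$}\\
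\text{between the encryptions of two strings of equal length.}
\end{array}
\end{equation}
This $k$ exists by Lemma~\ref{lem:gm}, and depends only on $B$ and $\varepsilon$. It is also subpolynomial in them. Indeed, fix $\delta>0$ and put $k'=\lceil(B/\varepsilon)^\delta\rceil$. Then $B$ and $1/\varepsilon$ are at most $(k')^{1/\delta}$, so Lemma~\ref{lem:gm} with $d=\gamma+1/\delta$ shows that $k'$ qualifies once $B/\varepsilon$ is large. Hence $k\le k'$ for all large $B/\varepsilon$.

\paragraph{Defining the formulas} Encode a description $A$ as the string $a=A10\cdots0$ of length $L_a+1$, and encode proofs likewise. Applying Fact~\ref{fact:cl} to the two traditional checks gives:
\begin{itemize}
\item a formula $F_c(a,v_c)$ of size $\tO(L_a+L_p)$, satisfiable in $v_c$ exactly when $a$ encodes the description in some proper pair;
\item for each $(t,\rho_r,x)$, a formula $F_r^{t,\rho_r,x}(a,v_r)$ of size $\tO(R)$, satisfiable in $v_r$ exactly when $a$ encodes a description that yields $x$ on $(t,\rho_r)$ within $R$ steps.
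\end{itemize}
Their numbers of variables and of clauses depend only on $\sigma$.

\paragraph{Defining the grammar rules} The string $\rho_c$ consists of a challenge string $Y_c$ for $F_c$ and a challenge string $Y_r$ for the run formula. The shorter is padded with unused bits and the two are interleaved, so that each can be read in time proportional to its own length. The messages are
\[
D_c=(N,z,\bC_a,\bC_c,\pi_c),\qquad D_r=(\bC_r,\pi_r).
\]
Here $\bC_a,\bC_c,\bC_r$ contain one number for each variable of $a,v_c,v_r$, respectively, and $\pi_c,\pi_r$ are certificates. Every number occupies $k$ bits, so all lengths are determined by $\sigma$.
\begin{itemize}
\item $\psi_c$ holds if $\pi_c$ is valid for $F_c$, the tuple $(N,z,(\bC_a,\bC_c))$, and $Y_c$.
\item $\psi_r$ holds if $\pi_r$ is valid for $F_r^{t,\rho_r,x}$, the tuple $(N,z,(\bC_a,\bC_r))$, and $Y_r$.
\end{itemize}

\paragraph{Defining the playbook} Given a proper pair $(A,P)$, the designer acts as follows.
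\begin{itemize}
\item To commit, she computes $v_c$ satisfying $F_c(a,\cdot)$, sends an encryption of $(a,v_c)$ with the honest certificate, and keeps $s=(p,q)$.
\item To run, she computes $x=M_A(t,\rho_r)$ and $v_r$ satisfying $F_r^{t,\rho_r,x}(a,\cdot)$. She encrypts $v_r$ under the same $(N,z)$, and sends $x$, the new ciphertexts $\bC_r$, and the honest certificate.
\end{itemize}

\paragraph{Computationally unobtrusive} Let $\tau$ be $L_a+L_p$ in the commitment step and $R$ in the run step. Computing the formula and the assignment takes time $\tO(\tau)$. Attaching labels to clauses, by sorting, takes time $\tO(\tau)\poly(k)$. The key, each ciphertext, and each of the $\tO(\tau)\,k^2$ challenges cost $\poly(k)$ to produce, answer, or check. The run step needs only the prefix $(N,z,\bC_a)$ of $D_c$, which has length $O(kR)$ because $L_a\le R$. So each playbook step and each verifier takes time $\tO(\tau)\poly(k)$, and $\poly(k)$ is subpolynomial in $B$ and $1/\varepsilon$.

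\paragraph{Implementing} The playbook announces $M_A(t,\rho_r)$ and encrypts satisfying assignments. Its modulus is always a Blum integer below $2^k$, hence admissible. By Lemma~\ref{lem:eight}, both certificates are valid for every $\rho_c$ and all coin tosses.

\paragraph{Committing} Fix a proper description $A_0$, which exists because $\sigma\in\Sigma$. If $N$ is admissible and $\bC_a$ decodes to the encoding of a proper description, let $A(D_c)$ be that description. Otherwise let $A(D_c)=A_0$. Given any strategy, let $\Xi(\rho_c)$ draw $(D_c,s)\sim S_c(\rho_c)$ and output $((D_c,s),A(D_c))$, and let $\alpha(\rho_c)$ be its second marginal.

Except with probability $2\cdot2^{-k}\le\varepsilon$, both $Y_c$ and $Y_r$ have the property in Lemma~\ref{lem:sound}. That property covers all formulas and moduli at once, so it does not matter that the designer chooses $N$ and $x$ after seeing $\rho_c$. Suppose that it holds and that both verifications pass. The two verifications use the same $N$ and $\bC_a$, and hence the same decoded string $a$. Since $F_c(a,\cdot)$ is satisfiable, $a$ encodes a proper description, which is then $A(D_c)$. Since $F_r^{t,\rho_r,x}(a,\cdot)$ is satisfiable, $x=M_{A(D_c)}(t,\rho_r)$. No bound on the designer's running time was used.

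\paragraph{Hiding} Consider case 2 of Definition~\ref{def:hiding}. The two plays have the same $t$, $\rho_r$, and $x$, and hence the same two formulas. Let $w^i=(a,v_c,v_r)$ be the assignment used in play $i$. The strings $w^1,w^2$ are fixed and have equal length. In play $i$, the tuple $E=(N,z,(\bC_a,\bC_c,\bC_r))$ is an encryption of $w^i$ and is independent of $\rho_c$.

Given $E$, the challenge--answer pairs are independent, and Lemma~\ref{lem:sim} samples each of them exactly. So a single procedure, the same for $i=1$ and $i=2$, turns an encryption of $w^i$ into the distinguisher's input in play $i$. Each bit of that input is a constant, a padding coin, a bit of $E$, or a bit of one challenge--answer pair. Such a pair is sampled in time $\poly(k)$ from $N$, $z$, and at most three ciphertexts in fixed positions.

A distinguisher of size $B$ reads at most $B$ bits, so only the pairs containing those bits need to be sampled. Composing it with their samplers gives a circuit of size at most $Bk^\gamma$, for an absolute constant $\gamma$, with the same advantage between the encryptions of $w^1$ and $w^2$. By \eqref{eq:key}, that advantage is at most $\varepsilon$.

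Case 1 is the same argument with $w^i=(a,v_c)$, and with $Y_r$ consisting of fresh coins. \qed

\section{Other Hardness Assumptions}\label{app:other}

This appendix is not part of the proof of Theorem~\ref{thm:main}. It shows that Appendix~\ref{app:proof} can also be run on two generic primitives, both implied by the composable tools that CFG use. Security is against polynomial-size circuits, and \emph{negligible} means eventually below every inverse power of $k$.

\begin{proposition}
The first sentence of Theorem~\ref{thm:main} remains true if Assumption~\ref{ass:qr} is replaced by the existence of:
\begin{enumerate}
\item a pseudorandom generator $G:\bits^k\to\bits^{3k}$; and
\item a non-interactive proof system for NP, with a uniform reference string and an efficient prover, in which (i) honest proofs are always accepted, (ii) an adversary who sees the reference string finds an accepted proof of a false statement with negligible probability, and (iii) for any true statement and witness, the reference string and proof can be efficiently simulated from the statement, up to negligible advantage.
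\end{enumerate}
\end{proposition}

\begin{proof}
Use the formulas of Appendix~\ref{app:proof} without the extra clause. Following \citet{Naor91}, begin $\rho_c$ with a $3k$-bit string $z$, and send a bit $b$ as $G(u)\oplus bz$ for a fresh seed $u$, which \emph{opens} it to $b$. The designer keeps the seeds for $a$. Except with probability $2^{2k}/2^{3k}=2^{-k}$ over $z$, no string opens to both bits. Decode a string as $1$ if it opens to $1$, and as $0$ otherwise.

Give each clause position its own reference string. Certify a clause by proving that, for one of its literals, the string sent for that variable opens to the value that makes the literal true. This statement has length $O(k)$, so each clause costs $\poly(k)$. The protocol is implementing by (i). Let $\nu$ bound the success of circuits of size $(Bk)^{\gamma'}$ against $G$, (ii), and (iii), where $\gamma'$ is a sufficiently large constant.

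For committing, define $\alpha$ and $\Xi$ by decoding, as before. A strategy of size $B$ writes complete messages only if each formula has at most $B$ clauses, so assume this. If no string opens to both bits, a violation requires an accepted proof of a false statement at one of at most $2B$ positions. For fixed $t$, $\rho_r$, and position, a circuit of size $\poly(B,k)$ can place a given reference string there, sample the rest of $\rho_c$, run the strategy, compute the formula, and output that position's statement and proof. A violation thus has probability at most $2^{-k}+2B\nu$.

For hiding, a distinguisher touches at most $B$ pairs of a reference string and a proof. Their statements and witnesses are independent of the reference strings, so by (iii) we may replace these pairs by simulated ones, one at a time. No seed is then used in any proof it touches, and its view depends on at most $3B$ outputs of $G$. Replace those by uniform strings, one at a time. Each step costs at most $\nu$, and the final distribution is the same in both plays. The advantage is thus at most $8B\nu$.

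Take the least $k$ with $2^{-k}+8B\nu\le\varepsilon$. For each $\delta>0$, the value $\lceil(B/\varepsilon)^\delta\rceil$ qualifies once $B/\varepsilon$ is large, because $B$ and $1/\varepsilon$ are polynomial in it and $\nu$ is negligible in it. So $k$ is subpolynomial and the catalog is computationally unobtrusive.
\end{proof}

\end{document}
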